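\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Safe Sets Without Grids: The Safety Function Is Computable in
Polynomial Time on the Line, but Not in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The safety function gives the smallest control that keeps a noisy chaotic
transient inside a prescribed region. It is currently obtained from a recursion
on a grid, or estimated by neural networks that carry no error guarantee. We
show that for continuous piecewise polynomial interval maps with a fixed noise
bound, the safety function and the safe sets can be computed to accuracy $\eps$
in time polynomial in $\log(1/\eps)$. This is an exponential improvement over
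any method that visits a grid of spacing $\eps$. The dependence on the inverse
noise bound is also polynomial, the resulting controller is guaranteed for all
time, and no expansion or hyperbolicity is assumed. For piecewise affine maps
the exact value is found in polynomial time. We then show that the result
cannot be extended to higher dimensions: for piecewise affine maps of the
plane, the same approximation problem is EXPTIME-hard.
\end{abstract}

\noindent\textbf{Keywords:} Partial control, transient chaos, safety function,
safe sets, computational complexity.

\medskip
\noindent\textbf{Significance.} Machine learning has been proposed as a way
around the cost of computing safe sets, first for interval maps and eventually
for systems with many variables. This work determines when that cost is
intrinsic. With one variable it comes from the grid, and it can be removed
without giving up rigor. With two variables no algorithm, learned or classical,
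removes it for all maps.

\section*{Introduction}

Many nonlinear systems behave chaotically for a while and then escape to an
unwanted state~\cite{LaiTel}. Partial control prevents the escape in the
presence of noise, often with interventions smaller than the noise
itself~\cite{Aguirre,Sabuco}. The setting is a continuous map $f$ on a compact
region $Q\subset\mathbb R^d$, with dynamics
\[
q_{n+1}=f(q_n)+\xi_n+u_n,\qquad |\xi_n|\le\xi,\quad |u_n|\le u .
\]
Here $\xi>0$, the norm is Euclidean, and the control $u_n$ is chosen after
$f(q_n)+\xi_n$ has been observed. The least control bound that confines the
orbit of $q$ forever is the \emph{safety function} $U_\infty(q)$. It is the
increasing limit of the recursion~\cite{Capeans}
\begin{equation}\label{eq:rec}
U_0=0,\qquad
U_{k+1}(q)=\max_{|\zeta|\le\xi}\ \min_{q'\in Q}\
\max\{|f(q)+\zeta-q'|,\,U_k(q')\},
\end{equation}
and its sublevel sets $S(u)=\{q\in Q:U_\infty(q)\le u\}$ are the \emph{safe
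sets}.

We use the equivalent geometric description of~\cite{Sabuco}. Let $B_r$ be the
closed ball of radius $r$ about the origin, and call $X\subset Q$
\emph{$u$-safe} if
\begin{equation}\label{eq:safe}
f(X)+B_\xi\subset X+B_u .
\end{equation}
Then $S(u)$ is the largest $u$-safe set. Indeed, the compact sets
$S_k=\{U_k\le u\}$ decrease to $S(u)$ and satisfy
$S_{k+1}=\{q\in Q:f(q)+B_\xi\subset S_k+B_u\}$. Every $u$-safe set lies in each
$S_k$ by induction, and $S(u)$ is $u$-safe by compactness. A compact $u$-safe
set comes with a controller: after each disturbance, move to the nearest point
of the set.

The practical question is how much work it takes to find these objects. We
answer it in terms of the number of correct digits, and the answer changes
abruptly between $d=1$ and $d=2$.

\section*{State of the Art}

The classical method evaluates~\eqref{eq:rec} on a grid until the values stop
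changing~\cite{Capeans}. Already on an interval, a grid of spacing $\eps$ has
about $1/\eps$ points, so the work is exponential in the number of digits.
Removing the grid is not enough, because the recursion itself can be slow. Take
$f(x)=x+\eps$ on $[0,1]$. Cancelling the disturbance gives $U_k(0)\le\xi$ for
all $k\le1/\eps$, while applying~\eqref{eq:safe} to the rightmost point of a
safe set gives $U_\infty\ge\xi+\eps$.

The perspective of Valle, Wagemakers and Sanju\'an~\cite{Perspective} presents
transformer surrogates as an alternative. On interval maps these reach mean
squared errors of order $10^{-4}$, in times comparable to those of the
recursion, using only sampled orbits~\cite{ValleAI,ValleLorenz}. Their accuracy
is empirical, and an underestimate of $U_\infty$ can let an orbit escape. The
perspective expects such models to scale well with dimension, and poses the
preservation of control guarantees as an open problem. Related work on
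controlled invariant sets gives convergent approximations for linear
systems~\cite{Rungger} and from data~\cite{Korda}. We know of no earlier method
that computes the safety function of general polynomial interval maps in time
polynomial in the number of digits.

The closest theoretical work is that of Das and Yorke~\cite{DasYorke}. For
piecewise expanding interval maps, they showed that a safe set bifurcates only
when a component shrinks to a point or a gap reaches length $2u$. They also
observed that each moving endpoint is determined by one other endpoint. Our
algorithm is built on these two observations. Solving cyclic constraints in one
step, instead of iterating them, is an idea from program
analysis~\cite{SuWagner,Leroux}. For general nonlinear constraints in two
integer variables, the algorithm of~\cite{BarYehuda} takes time proportional to
the range of the variables, which here plays the role of $1/\eps$. The main new
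ingredient below is a way to solve long cycles of polynomial constraints,
although their composition has exponential degree.

\section*{Main Results}

A \emph{piecewise polynomial map} is a continuous $f:Q=[0,1]\to\mathbb R$,
given by rational breakpoints and the full list of rational coefficients of
each piece. Let $R\ge1$ be a given bound for $|f|$. Let $\ell$ be the total
binary length of $f$ and of the rational inputs $R,\xi,u,q$. The accuracy
$\eps$ is a negative power of two, and time is counted in bit operations.

\begin{theorem}\label{thm:line}
For every piecewise polynomial map, the following can be computed
deterministically in time polynomial in $\ell$, $R/\xi$ and $\log(1/\eps)$.
\begin{enumerate}
\item[(a)] Given $u\ge0$, a finite union $X$ of closed rational intervals,
possibly empty, that is $(u+\eps)$-safe and contains $S(u)$. In particular,
$S(u)\subset X\subset S(u+\eps)$.
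\item[(b)] Given $q\in Q$, a number $\widehat U$ with
$U_\infty(q)\le\widehat U\le U_\infty(q)+\eps$. The same holds for
$\min_QU_\infty$.
\end{enumerate}
If $f$ is piecewise affine, then moreover:
\begin{enumerate}
\item[(c)] The numbers $U_\infty(q)$ and $\min_QU_\infty$ are rational, and can
be computed exactly in time polynomial in $\ell$ and $R/\xi$.
\end{enumerate}
\end{theorem}

The theorem covers tent maps, logistic maps and polynomial splines, including
maps with critical points or neutral orbits.

Unlike the surrogates, the algorithm needs an explicit map. A fitted map is
enough when its error is known. By~\eqref{eq:safe}, if $|f-g|\le\eta$ on $Q$,
then
\begin{equation}\label{eq:pert}
\text{every $u$-safe set for one of the two maps is $(u+\eta)$-safe for the
other.}
\end{equation}
Running (a) for $g$ at level $u+\eta$ therefore gives a set that contains the
true $S(u)$ and is $(u+2\eta+\eps)$-safe for $f$.

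\begin{theorem}\label{thm:plane}
Fix $Q=[-2,2]\times[-1,1]$ and $\xi=2$. The input is a continuous map
$f:Q\to\mathbb R^2$ with $|f|\le11$, affine on each triangle of a rational
triangulation and with rational vertex values, together with a rational point
$q_0$ and a rational $0<\eta<1/100$. It is EXPTIME-hard to distinguish
\[
U_\infty(q_0)\le1+3\eta\qquad\text{from}\qquad U_\infty(q_0)>1+4\eta .
\]
Consequently, the analogue of Theorem~\ref{thm:line}(b) is false in the plane.
It is also false in every fixed dimension $d>2$.
\end{theorem}

The consequence is unconditional, since $\mathrm P\ne\mathrm{EXPTIME}$ by the
time hierarchy theorem~\cite{HS}. Both thresholds are below $\xi$, as is usual
in partial control. Theorem~\ref{thm:plane} also limits trained models. A
family of networks that reads $f$, always attains accuracy $\eps$, and has a
forward pass of bit cost polynomial in $\ell$ and $\log(1/\eps)$ would place
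EXPTIME in $\mathrm{P/poly}$, however long its training took.

\section*{Safe Sets of Interval Maps}

The algorithm encloses the safe set in a short list of intervals and moves
their endpoints inward. It relies on the following lemma, which is proved in
the next section.

\begin{lemma}\label{lem:system}
Let $A$ be a finite set and let $\pi:A\to A$. For each $a\in A$, let
$J_a=[\alpha_a,\beta_a]\subset[-1,1]$ be a rational interval, and let $g_a$ be
a rational polynomial that is nondecreasing on $J_a$. Call $t\in\prod_aJ_a$ an
\emph{$\eps$-solution} if, for every $a$,
\begin{equation}\label{eq:system}
t_a=\beta_a\qquad\text{or}\qquad g_a(t_a)\ge t_{\pi(a)}-\eps .
\end{equation}
A rational $\eps$-solution that lies componentwise below every $0$-solution can
be computed in time polynomial in the length of the data and in $\log(1/\eps)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
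The coefficients of $f$ give a Lipschitz bound $L\ge1$ with $\log L$ polynomial
in $\ell$.

\medskip\noindent\textbf{(i) Cells.}
We may assume that $f$ is monotone on each piece. To arrange this, enclose the
real critical points of the nonconstant pieces in short rational intervals,
using polynomial time root isolation~\cite{BPR}, and replace $f$ by its chord
on each of them. Intervals of length at most $\eps/(8L)$ change $f$ by at most
$\eps/4$. By~\eqref{eq:pert}, it suffices to solve (a) for the new map at level
$u+\eps/4$ with accuracy $\eps/2$.

Let $m$ be the number of monotone pieces. Cut each of them into closed
\emph{cells} whose images have length at most $2\xi$ and, except for the last
cell of the piece, at least $\xi$. The cuts are found by binary search in a
dyadic subdivision of the piece with mesh at most $\xi/L$. We obtain cells
$C_1,\dots,C_n$, ordered from left to right, with
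\[
n\le m(1+2R/\xi).
\]
Choose $h>0$ of polynomial length such that $Lh\le\eps/2$ and all cell
endpoints lie in $h\mathbb Z$. This lattice is used only for rounding and is
never enumerated.

The algorithm keeps one interval $I_i\subset C_i$ for each cell, with endpoints
in $h\mathbb Z$. To \emph{delete} $I_i$ means to make it empty. Initially
$I_i=C_i$. Writing $X=\bigcup_iI_i$, we maintain the invariant
\begin{equation}\label{eq:inv}
S(u)\cap C_i\subset I_i\qquad\text{for all }i .
\end{equation}

\medskip\noindent\textbf{(ii) Blocks and windows.}
Group the nonempty intervals into \emph{blocks}, which are maximal runs in
which successive gaps have length at most $2u$. A block $H$ with extreme points
$\lambda_H\le\mu_H$ corresponds to the component $[\lambda_H-u,\mu_H+u]$ of
$X+B_u$. The points $y$ for which $y+B_\xi$ lies in this component form the
\emph{window}
\[
E_H=[\lambda_H+\xi-u,\ \mu_H-\xi+u],
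\]
which may be empty. Since the components are disjoint, points of different
windows are more than $2\xi$ apart. Hence \emph{$f(I_i)$ meets at most one
window}.

If $q\in S(u)$, the connected set $f(q)+B_\xi$ lies in
$S(u)+B_u\subset X+B_u$, so $f(q)$ lies in a window. An interval whose image
meets no window can therefore be deleted without violating~\eqref{eq:inv}. By
\emph{pruning} we mean making such deletions, and recomputing the blocks, until
none is possible. After pruning, each nonempty $I_i$ has a unique block $H(i)$
whose window meets $f(I_i)$.

\medskip\noindent\textbf{(iii) Endpoint constraints.}
Let $A$ index the two ends of every nonempty interval. For an end $a$ of $I_i$,
put $s_a=1$ if it is the left end and $s_a=-1$ if it is the right end. Set
$J_a=s_aI_i=[\alpha_a,\beta_a]$. In the coordinate $t=s_ax$, moving the end
inward means increasing $t$.

Let $b=\pi(a)$ be the outer end of the block $H(i)$ that has $s_b=s_a$ if $f$
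is nondecreasing on $C_i$, and $s_b=-s_a$ otherwise. The polynomial
\[
g_a(t)=s_bf(s_at)-\xi+u
\]
is then nondecreasing on $J_a$. Define $t^*_a=\min s_a\bigl(S(u)\cap I_i\bigr)$
if this set is nonempty, and $t_a^*=\beta_a$ otherwise.

We claim that $t^*$ is a $0$-solution of~\eqref{eq:system}. Only the nonempty
case needs proof. The point $q=s_at_a^*$ belongs to $S(u)\cap I_i$, so
$f(q)\in E_{H(i)}$. The disturbed image $f(q)-s_b\xi$ is within $u$ of some
$q'\in S(u)$, and $q'$ must lie in an interval of the block $H(i)$. If this is
the interval with end $b$, then $s_bq'\ge t_b^*$ by definition. Otherwise it
lies further inside the block, and $s_bq'\ge\beta_b\ge t_b^*$. In both cases
\[
g_a(t_a^*)=s_bf(q)-\xi+u\ge s_bq'\ge t_b^* ,
\]
which proves the claim.

Apply Lemma~\ref{lem:system} with accuracy $\eps/2$, and round each coordinate
down to $h\mathbb Z$. Rounding preserves any equality $t_a=\beta_a$ and lowers
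$g_a(t_a)$ by at most $Lh\le\eps/2$. The result is an $\eps$-solution
$\hat t\le t^*$. Replace each $I_i$, with left end $a$ and right end $a'$, by
$I_i'=[\hat t_a,-\hat t_{a'}]$, and delete it if the endpoints have crossed.
Since $\hat t\le t^*$, the invariant~\eqref{eq:inv} is preserved.

\medskip\noindent\textbf{(iv) Termination and correctness.}
Prune once, and then repeat rounds consisting of step (iii) followed by
pruning. Stop if $X$ is empty, or if a round deletes no interval and splits no
block.

Gaps only grow, so blocks never merge, and each deletion removes at most one
block. The number of blocks plus twice the number of deleted intervals
therefore increases in every round but the last. This quantity never exceeds
$2n$, so there are at most $2n+1$ rounds. All endpoints stay in $h\mathbb Z$,
so each round takes polynomial time.

The output contains $S(u)$ by~\eqref{eq:inv}. Suppose that it is nonempty, and
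use primes for the objects after the last round. The blocks have kept their
members and the windows have only shrunk. The window met by $f(I_i')$ is
therefore $E'_H$, where $H=H(i)$.

If $I_i'$ is a point, its image lies in $E'_H$. Otherwise $\hat t_a<\beta_a$ at
both ends of $I_i'$, so both ends satisfy the inequality in~\eqref{eq:system}.
These two inequalities read
\[
\min f(I_i')-\xi\ge\lambda'_H-u-\eps,\qquad
\max f(I_i')+\xi\le\mu'_H+u+\eps .
\]
In either case $f(I_i')+B_\xi\subset X'+B_{u+\eps}$. This proves (a).

\medskip\noindent\textbf{(v) Values of the safety function.}
Steering to the origin shows that $U_\infty\le R+\xi$. Start with
$[u_-,u_+]=[0,R+\xi]$ and run (a) at the midpoint $u$, with accuracy $\eps/2$.
If $q\in X$, then $U_\infty(q)\le u+\eps/2$, and we set $u_+=u$. Otherwise
$U_\infty(q)>u$, and we set $u_-=u$. When $u_+-u_-\le\eps/2$, return
$\widehat U=u_++\eps/2$. For the minimum, test $X\ne\emptyset$ instead. This
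proves (b).

Now let $f$ be piecewise affine, so that no modification is needed in step (i).
Put $u^*=U_\infty(q)$. Each nonempty set $S(u^*)\cap C_i$ is a closed interval
$[l_i,r_i]$. To see this, let $x<y<x'$ lie in $C_i$, with $x,x'\in S(u^*)$. The
intervals $f(x)+B_\xi$ and $f(x')+B_\xi$ intersect, and by monotonicity they
cover $f(y)+B_\xi$. Hence $y\in S(u^*)$ by maximality.

Freeze the list of nonempty cells, the blocks, the assignments $H(i)$ and a
cell $C_{i_0}$ containing $q$. Regard $l_i$, $r_i$ and $u\ge0$ as variables,
subject to the following linear conditions:
\begin{itemize}
\item $l_i\le r_i$, both lie in $C_i$, and $l_{i_0}\le q\le r_{i_0}$;
\item successive gaps within each block are at most $2u$;
\item $f(l_i)$ and $f(r_i)$ lie in $E_{H(i)}$.
\end{itemize}
Every feasible point describes a $u$-safe set containing $q$, and $S(u^*)$
gives a feasible point. Thus $u^*$ is the minimum of $u$ in a rational linear
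program of polynomial size.

We do not need to know this program. Cramer's rule bounds the denominator of
$u^*$ by a number $M$ of polynomial length, which is computable from the cells
and the input. By (b), approximate $u^*$ with error less than $1/(2M^2)$.
Continued fractions then recover it exactly in polynomial
time~\cite{Schrijver}. The minimum of $U_\infty$ is attained, because the sets
$S(u)$ are compact and nested, and it is treated in the same way without the
condition on $q$. This proves (c).
\end{proof}

\section*{Solving the Endpoint Constraints}

The difficulty in Lemma~\ref{lem:system} comes from the cycles of $\pi$. A
cycle of length $p$ leads to a fixed point of a composition of $p$ polynomials,
whose degree may be exponential in $p$. We need the \emph{first} fixed point,
which may be a tangency, so a search for sign changes is not enough. We show
that monotonicity allows the composition to be replaced by polynomially many
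polynomials of small degree. The estimate in step (v) is a form of the bounded
distortion argument of one dimensional dynamics~\cite{dMvS}.

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Let $D\ge1$ bound the degrees, and let $L\ge1$ bound every $|g_a'|$ on $J_a$,
with $\log L$ polynomial in the length of the data.

The componentwise minimum of two $\eps$-solutions is an $\eps$-solution.
Indeed, for each $a$, use the constraint of the vector that attains the minimum
at $a$. The $0$-solutions form a compact set that contains $(\beta_a)_a$ and is
closed under minima, so there is a least one, $t^\circ$. Moreover,
\begin{equation}\label{eq:tight}
\alpha_a<t_a^\circ<\beta_a\quad\Longrightarrow\quad
g_a(t_a^\circ)=t^\circ_{\pi(a)} ,
\end{equation}
since otherwise $t_a^\circ$ could be lowered slightly.

\medskip\noindent\textbf{(i) Reduction to a cycle.}
Let $\varphi_a(y)$ be the least $t\in J_a$ with $g_a(t)\ge y$, or $\beta_a$ if
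there is none. For rational $y$, bisection of $J_a$ down to length $\eps/(2L)$
gives a rational point $\hat\varphi_a(y)\in J_a$ with
\[
\hat\varphi_a(y)\le\varphi_a(y),\qquad\text{and}\qquad
\hat\varphi_a(y)=\beta_a\ \text{ or }\ g_a(\hat\varphi_a(y))\ge y-\eps/2 .
\]
Its binary length is bounded independently of $y$. If $y\le t^\circ_{\pi(a)}$,
then $\hat\varphi_a(y)\le t_a^\circ$. Once suitable values are known on the
cycles of $\pi$, the rule $t_a=\hat\varphi_a(t_{\pi(a)})$ extends them to all
of $A$. We may thus assume that $A=\mathbb Z/p\mathbb Z$ and $\pi(a)=a+1$.

\medskip\noindent\textbf{(ii) Seeds.}
A \emph{seed} is a pair $(a,x)$ with $x\in J_a$ rational. It generates a vector
by going once backward around the cycle:
\[
t_a=x,\qquad t_{a-1}=\hat\varphi_{a-1}(x-\eps/2),\qquad
t_b=\hat\varphi_b(t_{b+1})\quad(b=a-2,\dots,a-p+1).
\]
For $p=1$ only the first assignment is made. This vector
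satisfies~\eqref{eq:system} except possibly at $a$, and it lies below $t^\circ$
if $x\le t_a^\circ$. Call the seed \emph{good} if $x\le t_a^\circ$
and~\eqref{eq:system} also holds at $a$.

It suffices to produce a polynomial list of seeds that contains a good one. We
then test all the generated vectors exactly and return the minimum of those
that are $\eps$-solutions. Superfluous seeds do no harm. There are two criteria
for goodness.
\begin{itemize}
\item[(G1)] If $t_a^\circ=\beta_a$, then $(a,\beta_a)$ is good. If
$t_a^\circ<\beta_a$, then every seed $(a,x)$ with
$t_a^\circ-\eps/L\le x\le t_a^\circ$ is good, because
$g_a(x)\ge g_a(t_a^\circ)-\eps\ge t^\circ_{a+1}-\eps\ge t_{a+1}-\eps$.
\item[(G2)] Let $x\le t_0^\circ$ be rational, and put $x_0=x$ and
$x_{j+1}=g_j(x_j)$. If $x_j\in J_j$ for $j<p$ and $x_p\ge x-\eps/2$, then
$(0,x)$ is good. For $p=1$ this is immediate. For $p>1$, backward induction
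gives $t_j\le x_j$ for $j=p-1,\dots,1$, so that $g_0(x)=x_1\ge t_1$.
\end{itemize}

\medskip\noindent\textbf{(iii) Singular points.}
Put $\sigma=\eps/(2L)$. Let $\Sigma_a$ consist of $\alpha_a$, $\beta_a$, and
rational approximations within $\sigma/2$ of the real parts of the complex
zeros of $g_a'$. No zeros are included when $g_a$ is constant. These
approximations can be computed in polynomial time~\cite{Pan}, and
$|\Sigma_a|\le D+1$.

Add to the list the seeds $(a,\beta_a)$ and $(a,\max\{\alpha_a,s-\sigma\})$ for
$s\in\Sigma_a$, discarding any that fall outside $J_a$. If some $t_a^\circ$ is
within $\sigma$ of $\Sigma_a$, one of them is good by (G1). For the rest of the
analysis we may assume that
\begin{equation}\label{eq:Delta}
\Delta_a:=\dist(t_a^\circ,\Sigma_a)>\sigma\qquad\text{for all }a .
\end{equation}
By~\eqref{eq:tight}, $t^\circ_{a+1}=g_a(t_a^\circ)$ all around the cycle.

\medskip\noindent\textbf{(iv) A short partition.}
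Put $K=20pD$. Bisect each $J_a$ recursively until every piece $Y$ satisfies
\[
|Y|\le\frac{\max\{\sigma,\dist(Y,\Sigma_a)\}}{8K}.
\]
A piece that is split lies within $8K$ times its length of $\Sigma_a$. Hence
$O(KD)$ pieces are split at each of $O(\log(K/\sigma))$ levels. Call the
endpoints of the final pieces the \emph{marks} of $J_a$.

Extend each $g_j$ continuously by constants outside $J_j$. Let $G_j$ be the
composition of the first $j$ extended maps, with $G_0$ the identity. Choose the
least integer $k$ with $12L\,2^{-k}\le\eps/32$, and put
\[
\delta=\min\{\sigma/(16K),\ 2^{-k}\eps/32\}.
\]
Let $\widetilde G_j$ be the same composition with the result of each step
rounded down to a multiple of $2^{-\nu}$, where $pL^p2^{-\nu}\le\delta$. The
number of digits $\nu$ is polynomial. Each $\widetilde G_j$ is nondecreasing,
can be evaluated in polynomial time, and is within $\delta$ of $G_j$.

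Now bisect $J_0$ afresh. Split an interval $I=[x,x']$ if $|I|>\sigma$ and, for
some $j<p$, the half open interval $(\widetilde G_j(x),\widetilde G_j(x')]$
contains a mark of $J_j$. By monotonicity, \emph{each mark causes at most one
split at each level}. There are $O(\log(1/\sigma))$ levels, so the final
intervals are polynomially many. Add the seed $(0,\min I)$ for each of them.

Consider a final interval $I=[x,x']$ containing $t_0^\circ$. If $|I|\le\sigma$,
its seed is good by (G1). Suppose that $|I|>\sigma$, and put
$\rho_j=|G_j(I)|$.

For $j<p$, the interval $[\widetilde G_j(x),\widetilde G_j(x')]$ contains a
point within $\delta$ of $t_j^\circ$, which is interior to $J_j$
by~\eqref{eq:Delta}. It contains no mark except possibly its left endpoint. It
therefore lies in a single piece $Y$ of $J_j$, and
$\dist(Y,\Sigma_j)\le\Delta_j+\delta\le2\Delta_j$. It follows that
\begin{equation}\label{eq:rho}
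\rho_j\le|Y|+2\delta\le\frac{\Delta_j}{4K}+\frac{\sigma}{8K}
\le\frac{\Delta_j}{2K}\qquad(j<p).
\end{equation}
Since $t_j^\circ\in G_j(I)$, this gives $G_j(I)\subset J_j$. Thus $G_p$ agrees
on $I$ with the polynomial $G=g_{p-1}\circ\dots\circ g_0$, and
$G(t_0^\circ)=t_0^\circ$.

\medskip\noindent\textbf{(v) Approximation of small degree.}
We claim that
\begin{equation}\label{eq:disc}
|G(z)-t_0^\circ|\le12L\qquad\text{for all complex $z$ with }
|z-t_0^\circ|\le3|I| .
\end{equation}
This is clear if some $g_j$ is constant, so suppose that none is.
By~\eqref{eq:Delta} and~\eqref{eq:rho}, every zero of $g_j'$ is at distance at
least $\Delta_j/2\ge K\rho_j$ from $t_j^\circ$. Factoring $g_j'$ into linear
terms gives, for $0\le r\le6$,
\[
(1-r/K)^D\le\frac{|g_j'(z)|}{|g_j'(t_j^\circ)|}\le(1+r/K)^D
\qquad\text{when }|z-t_j^\circ|\le r\rho_j .
\]
The lower bound with $r=1$ yields
$\rho_{j+1}\ge(1-1/K)^D|g_j'(t_j^\circ)|\,\rho_j$. The upper bound then shows
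that $g_j$ maps the disc of radius $r\rho_j$ about $t_j^\circ$ into the disc of
radius $\kappa r\rho_{j+1}$ about $t^\circ_{j+1}$, where
\[
\kappa=\left(\frac{1+6/K}{1-1/K}\right)^{D},\qquad
\kappa^p\le e^{8pD/K}=e^{2/5}<2 .
\]
Starting from $r=3$, the ratio $r$ stays below $6$ for all $p$ steps. As
$\rho_p\le L\rho_{p-1}\le2L$, this proves~\eqref{eq:disc}.

Cauchy's estimate now gives $|G^{(k)}|/k!\le12L\,(2|I|)^{-k}$ on $I$. The
polynomial that interpolates $G$ at $k$ equally spaced nodes of $I$ therefore
has error at most $12L\,2^{-k}\le\eps/32$. Let $P_I$ interpolate the computed
values $\widetilde G_p$ at these nodes instead. The Lebesgue constant of the
nodes is at most $2^k$, so
\[
|P_I-G|\le\eps/32+2^k\delta\le\eps/16\qquad\text{on }I .
\]

Let $x^*$ be the least point of $I$ with $P_I(x^*)+\eps/16\ge x^*$. The point
$t_0^\circ$ satisfies this inequality, so $x^*$ exists and $x^*\le t_0^\circ$.
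Also $G(x^*)\ge x^*-\eps/8$. The polynomial $P_I$ has degree less than $k$ and
rational coefficients of polynomial length. Root isolation~\cite{BPR} therefore
finds, in polynomial time, a rational $\hat x\in I$ with
\[
x^*-\eps/(4L^p)\le\hat x\le x^* .
\]
Since $G$ is $L^p$-Lipschitz on $I$, we have $G(\hat x)\ge\hat x-3\eps/8$. The
seed $(0,\hat x)$ is good by (G2).

The algorithm does not know which final interval contains $t_0^\circ$. It
builds $P_I$ for every final interval longer than $\sigma$, and adds the seed
$(0,\hat x)$ whenever $x^*$ exists. The list has polynomial length and, in
every case, contains a good seed.
\end{proof}

\section*{Safety Functions in the Plane}

On the line, the part of a safe set inside one cell is described by two
numbers. In the plane, a straight edge of the safe set can hold exponentially
many independent pieces of information, and a round disturbance can test them
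one at a time. Encoding computations in planar piecewise affine maps is a
classical idea~\cite{Koiran}. Here the encoding must also survive a disturbance
and a control that are comparable in size to the whole region.

We use the following problem. A \emph{countdown game} is played on a finite
directed graph with positive integer weights, together with a counter $c$. All
numbers are written in binary. If $c=0$, the first player wins. Otherwise she
selects a weight $w\le c$ carried by some edge leaving the current node, and
loses if there is none. The second player selects an outgoing edge of that
weight. Play continues at its target with counter $c-w$. Deciding the winner
from a given node and counter $c_0$ is EXPTIME-complete~\cite{JSL}.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The controller will be the first player, and the disturbance the second.

\medskip\noindent\textbf{(i) Binary choices.}
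We rewrite the game in rounds in which the second player announces
$i\in\{1,-1\}$ and the first replies with $j\in\{0,1\}$. To do so, replace each
choice by a scan through the list of options, adding one auxiliary node per
option. At each such node, the bit of the player concerned means ``accept'' or
``go to the next option'', and the other bit is ignored. The first player loses
if she passes all weights or accepts one larger than the counter. The second
player must accept the last edge of his list. Add also an initial node whose
four moves all lead to the original starting configuration.

Number the pairs of a node and a counter in $\{0,\dots,c_0\}$ as
$k=1,\dots,N-1$, consecutively for each node. Let $k=0$ be an absorbing winning
configuration, and let $k_0$ be the initial one. Then $\log N$ is polynomial in
the size of the game, and a play is decided in fewer than $N$ rounds because no
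configuration repeats. For each pair $(i,j)$, the values of $k$ split into
polynomially many ranges on which the move is a translation of $k$, an
immediate win, or an immediate loss.

Represent configuration $k$ by the point $k/N$, and a loss by the point $10$.
Extend the rule on each range, a translation or a constant, by a distance
$1/(3N)$ on both sides. Interpolate linearly between ranges, and by constants
beyond them. This gives four continuous maps $\phi_{ij}:[-2,2]\to[-1,10]$ with
polynomially many affine pieces, such that $\phi_{ij}(k/N)$ represents the
outcome of the move and
\begin{equation}\label{eq:drift}
|\phi_{ij}(x)-\phi_{ij}(k/N)|\le|x-k/N|
\qquad\text{when }|x-k/N|\le\tfrac1{3N}.
\end{equation}
They vanish for $|x|\le1/(3N)$, and equal $10$ within $1/(3N)$ of $k/N$ when
the move from $k$ loses.

\medskip\noindent\textbf{(ii) The map.}
Put $\eta=(27N^2)^{-2}$, so that $9N\sqrt\eta=1/(3N)$. Define the heights
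$y_{ij}=i(1-3j\eta)$, and let
\[
\psi(y)=4\dist\bigl(y,\ \{y_{ij}\}\cup[-1+10\eta,\,1-10\eta]\bigr).
\]
Call $\{(x,y)\in Q:|y-y_{ij}|\le\eta\}$ the \emph{band} $(i,j)$, and
$\{(x,y)\in Q:|y|\le1-9\eta\}$ the \emph{core}. These five strips are disjoint.
Set
\[
f(x,y)=(\phi(x,y),\psi(y)),\qquad
\phi(x,y)=\begin{cases}\phi_{ij}(x)&\text{in the band }(i,j),\\
0&\text{in the core.}\end{cases}
\]
To define $\phi$ elsewhere, cut $Q$ along the vertical lines through the
breakpoints of the $\phi_{ij}$, and along the horizontal lines through the
edges of the five strips and the breakpoints of $\psi$. Split each rectangle
into two triangles. Give $\phi$ the value $0$ at the vertices where it is still
undefined, and interpolate affinely.

The map $f$ is continuous, has polynomial description length, and satisfies
$|f|\le11$. Take $q_0=(k_0/N,1)$, so that $f(q_0)$ lies on the horizontal axis
and represents the starting configuration exactly.

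\medskip\noindent\textbf{(iii) If the first player wins, then
$U_\infty(q_0)\le1+3\eta$.}
Suppose that the current image is $(x,0)$, with $x$ within $1/(3N)$ of a
configuration reached under her winning strategy. In particular $|x|\le1$. Let
the disturbance be $(a,b)$, with $a^2+b^2\le4$.

If $|b|\le2-20\eta$, the controller moves to $(x+a/2,b/2)\in Q$ at a cost of at
most $1$. This point lies in the core and has $\psi=0$. Its image is $(0,0)$,
which represents the winning configuration.

If $|b|>2-20\eta$, then $|a|\le\sqrt{80\eta}\le9\sqrt\eta$. The controller
reads $i=\operatorname{sign}b$ as the opponent's bit and takes the reply $j$ of
the winning strategy. It moves vertically to $(x+a,y_{ij})$ at a cost of at
most $1+3\eta$. The next image is $(\phi_{ij}(x+a),0)$.

By~\eqref{eq:drift}, the horizontal error grows by at most $9\sqrt\eta$ per
round. It stays within $1/(3N)$ until the game is won. From then on every image
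is $(0,0)$. The points visited under this strategy thus form a
$(1+3\eta)$-safe set containing $q_0$.

\medskip\noindent\textbf{(iv) If the second player wins, then
$U_\infty(q_0)>1+4\eta$.}
Suppose instead that $q_0\in S:=S(1+4\eta)$. Let $q\in S$, with image
$(x,\psi)$. The disturbed point $(x,\psi+2)$ must be within $1+4\eta$ of $Q$,
so $0\le\psi\le4\eta$. Hence every point of $S$ lies in a band or in the core.
Also $x\ne10$, since otherwise the image itself would be too far from $Q$.

For either $i\in\{1,-1\}$, there is a point $q'=(x',y')\in S$ within $1+4\eta$
of $(x,\psi+2i)$. As $i(\psi+2i)\ge2-4\eta$, we have $iy'\ge1-8\eta$. So $q'$
is not in the core, and it lies in the band $(i,j)$ for some $j$. The vertical
distance is at least $1-4\eta$, which gives
\[
|x'-x|^2\le(1+4\eta)^2-(1-4\eta)^2=16\eta .
\]
The first coordinate of $f(q')$ is $\phi_{ij}(x')$.

Starting from $q_0$, choose each $i$ by the second player's winning strategy,
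and read the resulting $j$ as the first player's reply. By~\eqref{eq:drift},
the images follow this play with an error that grows by at most $4\sqrt\eta$
per round, and so stays below $1/(3N)$. The first player loses in fewer than
$N$ rounds. This produces a point of $S$ whose image has first coordinate $10$,
a contradiction.

\medskip\noindent\textbf{(v) Consequences.}
An approximation of $U_\infty(q_0)$ with error below $\eta/2$ decides the game.
Since $R/\xi$ is constant and $\log(1/\eta)=O(\log N)$, an algorithm as in
Theorem~\ref{thm:line}(b) would solve an EXPTIME-complete problem in polynomial
time.

For $d>2$, use the region $Q\times[-2,2]^{d-2}$, and let the map ignore the new
coordinates and send them to zero. In step (iii), the controller treats the new
components of the disturbance as it treats $a$. Step (iv) is unchanged.
\end{proof}

\section*{Open Problems}

A first question concerns disturbances that depend on the state, such as the
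bands fitted to time series in~\cite{Capeans,ValleLorenz}. When the two edges
of the band vary in opposite directions, one endpoint of the safe set can be
subject to two constraints, and Lemma~\ref{lem:system} no longer applies.

A second question is the dependence on the noise. Theorem~\ref{thm:line} is
polynomial in $1/\xi$. We do not know whether a single value $U_\infty(q)$ can
be computed in time polynomial in $\log(1/\xi)$.

Finally, Theorem~\ref{thm:plane} is a worst case statement about high accuracy,
and its maps have very steep pieces. It does not exclude useful surrogates at
moderate accuracy, or fast algorithms for particular systems such as the
H\'enon map. It would be valuable to identify a natural class of planar chaotic
saddles for which Theorem~\ref{thm:line} remains true.

\section*{Conclusion}

For interval maps, the class on which transformer surrogates have so far been
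tested, an explicit piecewise polynomial model is enough to obtain safe sets
with a guarantee for all time, at a cost polynomial in the number of digits.
For piecewise affine maps the safety function can be evaluated exactly, which
provides reference values for the benchmarks proposed in~\cite{Perspective}.
These are complexity bounds. We have not optimized the polynomial and report no
timings.

In two or more dimensions, the same guarantee is impossible for general maps. A
method that is both fast and certified at high accuracy must then rely on
further structure of the dynamics.

\end{document}
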